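\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\LM}{\mathcal{LM}}
\newcommand{\KLM}{\mathcal{KLM}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\bd}{\boldsymbol{\delta}}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

\title{Irreducible representations of pure braid groups, Long-Moody construction and Katz algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
The Long-Moody construction and the Katz middle convolution produce representations of pure braid groups from simpler ones. We prove a converse. Every irreducible representation of $P_n$ of dimension $d$ is a subquotient of the $r$-fold Long-Moody construction of an irreducible representation $L$ with $2^r\dim L\le d$, where $L$ is, up to a character, pulled back from at most $140\log_2\dim L$ strands. For irreducible representations which depend on all $n$ strands, we also show that a twist and one middle convolution at least halve the dimension when $d<(\frac12-o(1))n^2$, and that only twisted Gassner representations occur when $d<(2-o(1))n$. Both thresholds are asymptotically sharp.
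\end{abstract}
\tableofcontents

\section*{Introduction}
Katz \cite{Katz} proved that middle convolutions and rank one twists reduce every irreducible rigid local system on a punctured line to rank one. Haraoka \cite{Har} extended these operations to KZ-type equations, whose monodromy groups are quotients of the pure braid groups $P_n$; see also Oshima \cite{Osh}.

On the side of braid groups, Long and Moody \cite{Long} gave a construction which recovers the Burau and Gassner representations and, after iteration, the homological representations of Lawrence \cite{Law}, \cite{BT}. Birman and Brendle \cite{BB} asked whether it yields all unitary representations of braid groups. Hiroe and Negami \cite{HN} unified the two constructions in the Katz-Long-Moody functor $\KLM_\lambda$.

These works construct representations. This paper addresses the other half of Katz's theory, the question of which representations are obtained. For the full braid group $B_n$, irreducible representations of dimension at most $n+1$ were classified for large $n$ by Formanek \cite{For} and Sysoeva \cite{Sys1}, \cite{Sys2}, and unitary ones of dimension linear in $n$ were studied by Larsen and Rowell \cite{LR}. Much less is known for $P_n$, which surjects onto a nonabelian free group and has irreducible representations of every dimension. The closest earlier work we know is that of Bronstein, Le Fils and Maret \cite{BLM}, who classify pure mapping class group fixed points in $\mathrm{PU}(2,1)$ and deduce a partial classification of representations of pure braid groups into that group.

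To state our results, let $k$ be an algebraically closed field of any characteristic. We call a strand \emph{inessential} for a $k[P_n]$-module if the free group which pushes this strand around the others acts by scalars, and \emph{essential} otherwise. A module with $m$ essential strands is the tensor product of a character and a module pulled back from $P_m$. We write $\LM$ for the Long-Moody functor from $k[P_{n+1}]$-modules to $k[P_n]$-modules.

\begin{thm}[Structure theorem]\label{thm:main}
Let $V$ be an irreducible $k[P_n]$-module of finite dimension $d$. Then there exist $r\ge0$ and an irreducible $k[P_{n+r}]$-module $L$ such that the following holds.
\begin{enumerate}
\item $V$ is a subquotient of $\LM^r(L)$.
\item $2^r\dim L\le d$.
\item $L$ has at most $140\log_2\dim L$ essential strands.
\end{enumerate}
\end{thm}

No rigidity, unitarity or genericity is assumed. Thus the Long-Moody functor generates all irreducible representations of all pure braid groups from characters and from modules whose dimension is exponential in their number of essential strands. The theorem does not classify the latter modules, which include all irreducible representations of $P_3\cong F_2\times\mathbb Z$. We have not tried to optimize the constant $140$.

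The theorem has the following homological form. Here $\Conf_r$ denotes the ordered configuration space and $Q_n\subset\mathbb C$ is a set of $n$ points.

\begin{thm}\label{thm:hom}
For $V$ as above, there exist $r\ge0$ and an irreducible $k[P_{n+r}]$-module $L$, with $2^r\dim L\le d$ and at most $140\log_2d$ essential strands, such that $V$ is a subquotient of $H_r(\Conf_r(\mathbb C\setminus Q_n);L)$.
\end{thm}

Our method also gives the asymptotically sharp range in which the Katz algorithm works in several variables.

\begin{thm}[Katz algorithm]\label{thm:katz}
There is an absolute constant $C$ with the following property. Let $V$ be an irreducible $k[P_n]$-module of dimension $d$ for which all $n$ strands are essential.
\begin{enumerate}
\item If $d<\frac12n^2-Cn(\log n)^2$, then there are a character $\chi$, a strand and $\lambda\in k^\times$ such that $\KLM_\lambda(\chi\otimes V)$, taken with respect to this strand, is irreducible of dimension at most $d/2$.
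\item If $d<2n-C(\log n)^2$, then $V$ is a twist of the middle convolution of a character, that is, of the nontrivial composition factor of a specialized Gassner representation. In particular $d\in\{n-2,n-1\}$.
\end{enumerate}
Over $\mathbb C$, the leading terms $\frac12n^2$ and $2n$ cannot be increased.
\end{thm}

The proof has two parts. In Sections \ref{sec:loc} and \ref{sec:tr}, repeated halving of dimensions produces a vector of $V$ which is an eigenvector for all motions of most strands, as long as these strands avoid a few arcs. In Section \ref{sec:hom}, the jumps of this vector across the arcs are assembled into a cohomology class, which maps the twisted homology of a configuration space onto $V$. The last two sections treat the Katz algorithm and integral representations.

The principle that many commuting subgroups force exponential dimension appears in \cite{LR}, and induction on eigenspaces of Dehn twists is used in \cite{FH}. Lemma \ref{lmm:top} is a homological counterpart of Souli\'e's theorem that Long-Moody functors raise polynomial degree by one \cite{Sou}.

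\section{Pure braid groups and Long-Moody functor}
This section fixes notation and recalls the facts which we use.

\subsection{Twists and pushes}
Let $\D$ be a closed disk with a finite set $Q$ of interior marked points, and let $P_Q$ be its pure mapping class group, so $P_Q\cong P_{|Q|}$. For a disk $\Delta\subset\D$, let $P(\Delta)$ be the subgroup supported in $\Delta$. An \emph{arc} is an embedded path joining two marked points and meeting no other. We write $T_\alpha$ for the full twist about an arc $\alpha$ and put
\[
e_\alpha:=T_\alpha-1,\qquad e_{\bg}:=e_{\gamma_1}\cdots e_{\gamma_r}
\]
for a system $\bg=(\gamma_1,\dots,\gamma_r)$ of disjoint arcs.

We use the following standard facts, see \cite{FM}. Elements with disjoint supports commute. The group $P(\Delta)$ is generated by twists about arcs in $\Delta$, and is transitive on isotopy classes of systems of disjoint arcs or disks in $\Delta$ with prescribed marked points. A character of $P_Q$ is specified by an arbitrary value in $k^\times$ for each pair of marked points, which is its value on the twists about arcs joining that pair.

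For $A\subset Q$, the kernel $N_A$ of $P_Q\to P_{Q\setminus A}$ is the fundamental group of the aspherical space of configurations of $A$ in the complement of $Q\setminus A$. Its cohomological dimension is at most $|A|$. Its elements are called \emph{motions} of $A$, and those of $F_a:=N_{\{a\}}$ are called \emph{pushes} of $a$. We orient loops so that the push of $a$ around $b$ along an arc $\alpha$ is $T_\alpha$. The motions of $A$ which avoid a given system of disjoint arcs, itself disjoint from $A$, are generated by the pushes which avoid it.

A \emph{triangle} is a disk bounded by three arcs, with no marked point in its interior. The lantern relation says that for one orientation of $\D$, which we call positive, the following holds. If a triangle has the sides $(\alpha,\beta,\gamma)$ in positive order, then $T_\beta T_\gamma$ is the push of the vertex opposite to $\alpha$ around $\alpha$. In particular $T_\beta T_\gamma$ commutes with $T_\alpha$.

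\begin{lmm}\label{lmm:ess}
Let $V$ be an irreducible finite-dimensional $k[P_Q]$-module. If $V|_{F_a}$ has a one-dimensional composition factor, then $a$ is inessential.
\end{lmm}
\begin{proof}
By Clifford's theorem $V|_{F_a}$ is semisimple, so $F_a$ has an eigenvector. Since $P_Q$ acts trivially on the abelianization of $F_a$, the corresponding eigenspace is a submodule.
\end{proof}

\subsection{Long-Moody functor and middle convolution}
For a new marked point $y$ we have $P_{Q\cup\{y\}}=F_y\rtimes P_Q$. The Long-Moody functor is $\LM(L)=I_{F_y}\otimes_{k[F_y]}L$, where $I_{F_y}$ is the augmentation ideal. It is exact, and the kernel of the multiplication map $\LM(L)\to L$ is $H_1(F_y;L)$. For a set $Y$ of $r$ new points, the Hochschild-Serre spectral sequence therefore gives
\begin{equation}\label{eq:sub}
H_r(\Conf_r(\D\setminus Q);L)=H_r(N_Y;L)\subset\LM^r(L).
\end{equation}
The functor $H_r(N_Y;-)$ is left exact. Both functors commute with twists by characters of $P_Q$.

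Now fix $a\in Q$, with $|Q|=n$, and write $P_Q=F_a\rtimes P_{Q\setminus\{a\}}$ with the standard generators $x_1,\dots,x_{n-1}$ of $F_a$. Let $\lambda\neq1$. We quote the following from \cite[Sections 2, 3 and 5]{HN}, which extends \cite{DR}.
\begin{itemize}
\item[(K1)] Let $W$ be a $k[P_Q]$-module. Regard it as a module for $P_{Q\cup\{y\}}$ by letting $y$ take the place of $a$ and forgetting $a$. Let $K_\lambda$ be the Kummer character with parameter $\lambda$, which is nontrivial only on the pair $\{a,y\}$. Then $\KLM_\lambda(W)$ is the quotient of $H_1(F_y;K_\lambda\otimes W)$ by a submodule on which $F_a$ acts as a sum of characters, and
\[
\dim\KLM_\lambda(W)=\sum_{i}\rank(x_i-1)+\rank(\lambda x_1\cdots x_{n-1}-1)-\dim W.
\]
\item[(K2)] The functor $\KLM_\lambda$ preserves injections and surjections. Consider the modules with no one-dimensional $F_a$-submodule or $F_a$-quotient on which all but at most one of the $x_i$ act trivially. On this category $\KLM_\lambda$ is an auto-equivalence with inverse $\KLM_{\lambda^{-1}}$, and $\KLM_1$ is isomorphic to the identity.
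\end{itemize}

\section{Localized vectors}\label{sec:loc}
In Sections \ref{sec:loc}--\ref{sec:hom}, $V$ is an irreducible $k[P_Q]$-module of dimension $d\ge2$. We put $n=|Q|$ and $\ell=\log_2d$, and assume $n>140\ell$.

\subsection{Definition and existence}
Let $\gamma_1,\dots,\gamma_r$ be disjoint arcs, and let $A\subset Q$ be disjoint from them. An arc is \emph{admissible} if it joins a point of $A$ to an end of some $\gamma_j$ and is otherwise disjoint from all the $\gamma_i$.

\begin{dfn}[Localized vector]\normalfont
A nonzero $u\in V$ is \emph{localized} on $\gamma_1,\dots,\gamma_r$ with \emph{free set} $A$ if the following holds.
\begin{itemize}
\item[(L1)] The vector $u$ is an eigenvector for all motions of $A$ which avoid the $\gamma_i$. It is fixed by $T_\alpha$ whenever $\alpha$ avoids the $\gamma_i$ and has both ends in $A$.
\item[(L2)] We have $e_\alpha e_\beta u=0$ whenever $\alpha,\beta$ are disjoint admissible arcs leading to the two ends of one $\gamma_j$.
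\end{itemize}
The eigenvalue $\lambda_{ja}$ of the push of $a\in A$ around $\gamma_j$ is called a \emph{charge}. We put $\Sigma_j:=\{a\in A\mid\lambda_{ja}\neq1\}$.
\end{dfn}

Two admissible arcs with the same ends differ by a motion of $A$ avoiding the $\gamma_i$, as one sees by retracting the free end along the arc. The same is true for pairs of disjoint admissible arcs. Hence, given (L1), the vanishing of $e_\alpha u$ or of $e_\alpha e_\beta u$ depends only on the ends of the arcs.

\begin{prp}\label{prp:exist}
After twisting $V$ by a character, there is a localized vector with $r\le\ell$ and $|A|\ge n-69\ell-60$.
\end{prp}

The rest of this section proves the proposition. The numerical bounds below keep at least four free points available at every stage.

\subsection{A vector fixed by most strands}
\begin{lmm}[Halving]\label{lmm:half}
Let $H'\subset H$ be subgroups of $P_Q$, and let $g\in H$ centralize $H'$. If $u\neq0$ is not an eigenvector of $g$, then there is a nonzero $u'\in k[g]u$ with $\dim k[H']u'\le\frac12\dim k[H]u$.
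\end{lmm}
\begin{proof}
Put $W=k[H']k[g]u$. The minimal polynomial $m$ of $g$ on $W$ is also that of $g$ on $u$, and has degree at least two. For a root $\nu$, put $p=m/(x-\nu)$ and $u'=p(g)u\neq0$. Then $k[H']u'=p(g)W\subset\mathrm{Ker}(g-\nu)|_W$. If $m$ has two distinct roots, choose the one with the smaller eigenspace. If it has only one, then $p(g)W$ lies in both the kernel and the image of $(g-\nu)|_W$.
\end{proof}

Start with a nonzero vector and a small disk containing no marked point. Suppose that the vector is not an eigenvector of $T_\alpha$ for some arc $\alpha$ outside the disk. We enlarge the disk so that it contains $\alpha$ and no further new marked point. We then apply Lemma \ref{lmm:half} to the groups supported outside the old and the new disk. This can happen at most $\ell$ times.

So there is a chord cutting $\D$ into disks $D_0$ and $\Omega_0$, with $|Q\cap D_0|\le2\ell$, and an eigenvector $v$ of $P(\Omega_0)$. We twist $V$ so that $P(\Omega_0)$ fixes $v$.

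For a disk $D\supset D_0$ cut off by a chord, let $\Omega(D)$ be the complementary disk and put $X(D)=k[P(D)]v$. The group $P(\Omega(D))$ acts trivially on $X(D)$. A \emph{cap} is a disk $U\subset\Omega(D)$ which meets $\partial\Omega(D)$ in an interval of the chord. Then $D\cup U$ is again cut off by a chord. Up to isotopy and the action of $P(\Omega(D))$, a cap is determined by its marked points.

\subsection{Selection of arcs}
A \emph{node} is a triple $(D,A,\bg)$, where $D$ is as above, $A\subset Q\cap\Omega(D)$, and $\bg$ is a system of disjoint arcs in $D$ with $e_{\bg}X(D)\neq0$.

A four-element set $E\subset A$ is an \emph{extension} of the node if, for a cap $U$ with marked points $E$, we have $e_{\bg'}X(D\cup U)\neq0$ for a system $\bg'$ of one of the following kinds. Either $\bg'$ is obtained from $\bg$ by adding one arc in $U$, or by deleting one arc and adding two arcs in $U$. This does not depend on the choice of $U$.

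\begin{lmm}\label{lmm:tree}
There is a node with no extension which has $q\le\ell$ arcs and satisfies $|A|\ge n-66\ell-60$.
\end{lmm}
\begin{proof}
We build a tree with root $(D_0,Q\cap\Omega_0,\emptyset)$. Suppose that a node has $16$ disjoint extensions $E_1,\dots,E_{16}$. Choose disjoint caps $U_i$ and systems $\bg_i$ for them, and give the node the children $(D\cup U_i,\,A\setminus\bigcup_jE_j,\,\bg_i)$.

For the $i$-th child and all its descendants, we \emph{reserve} the new arcs of the other fifteen children. We choose all later caps to avoid reserved arcs. This is possible because these arcs are disjoint, interior to the complementary disk, and have no end in the current set $A$. If $\alpha$ is reserved for a node with disk $D'$, then $e_\alpha X(D')=0$.

Suppose that all nodes of depth less than $q$ have children. The $16^q$ nodes of depth $q$ each carry $q$ arcs. For such a node, call a level \emph{surviving} if one of its $q$ arcs was created at that level. A level creates at most two arcs, so at least $q/2$ levels survive.

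Sort these nodes by their set of surviving levels and by the children chosen at the other levels. There are at most $2^q16^{q/2}=8^q$ classes, so some class has at least $2^q$ members $(D_s,A_s,\bg_s)$. Choose $w_s\in X(D_s)$ with $e_{\bg_s}w_s\neq0$. The branches of two members $s\neq t$ first diverge at a surviving level. Hence an arc of $\bg_s$ is reserved for $t$, and $e_{\bg_s}w_t=0$. So the $w_s$ are linearly independent, and $2^q\le d$.

Therefore some node of depth $q\le\ell$ does not have $16$ disjoint extensions. We remove from its set $A$ a maximal disjoint family of extensions. In all, at most $2\ell+64q+60$ points are outside the resulting set.
\end{proof}

Fix this node, put $\Omega=\Omega(D)$, and choose a nonzero $u\in e_{\bg}X(D)$. It is fixed by $P(\Omega)$.

We call \emph{holes} the arcs of $\bg$ and the marked points outside $\Omega$ which lie on none of them. Join the holes to $\Omega$ by disjoint paths, called \emph{channels}. For a hole $h$ and $E\subset A$, let $\Delta(h,E)$ be a thin neighborhood of the union of $h$, its channel, and a cap with marked points $E$ attached at the end of the channel. Let $G(h,E)\cong P_{|E|+1}$ be the group of motions of $E$ in $\Delta(h,E)\setminus h$. We consider three conditions on $u$.
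\begin{itemize}
\item[$(\mathrm I_h)$] For $|E|=2$, the twists about arcs in $\Delta(h,E)\setminus h$ with ends in $E$ act trivially on $k[G(h,E)]u$.
\item[$(\mathrm{II}_h)$] For $|E|=4$ and disjoint arcs $\alpha,\beta\subset\Delta(h,E)$ with ends in $E$, we have $e_\alpha e_\beta\,k[P(\Delta(h,E))]u=0$.
\item[$(\mathrm{III}_h)$] Here $h$ is an arc. For $|E|=2$, we have $e_\alpha e_\beta u=0$ for disjoint admissible arcs $\alpha,\beta\subset\Delta(h,E)$ leading to the two ends of $h$.
\end{itemize}
Since $P(\Omega)$ fixes $u$, none of these depends on the choice of the cap.

Our vector satisfies $(\mathrm I_h)$ for each point hole and $(\mathrm{II}_h)$ for each arc hole. Indeed, the groups in these conditions commute with $e_\gamma$ for all $\gamma\neq h$ in $\bg$, and they can move the arcs in question into the cap. So a failure would give an extension of the node.

\begin{lmm}\label{lmm:open}
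After giving up at most $2q$ points of $A$ and changing $u$, $\Omega$ and the holes, we may assume the following. There are at most $q$ arc holes, $P(\Omega)$ fixes $u$, every hole satisfies $(\mathrm I_h)$, and every arc hole satisfies $(\mathrm{III}_h)$.
\end{lmm}
\begin{proof}
We treat the original arcs $\gamma$ one at a time. For $E\subset A$ with $|E|=2$, let $\alpha$ denote the arc in the cap $U$ of $\Delta(\gamma,E)$. If $e_\alpha k[P(\Delta(\gamma,E))]u=0$ for all such $E$, we replace the hole $\gamma$ by its two ends. These satisfy $(\mathrm I)$.

Otherwise choose $E$ and $x\in k[P(\Delta(\gamma,E))]$ with $u'=e_\alpha xu\neq0$. We replace $u$ by $u'$, remove $U$ from $\Omega$ and $E$ from $A$, and replace the hole $\gamma$ by its two ends and the arc $\alpha$. These three holes receive channels inside $\Delta(\gamma,E)$.

Let $h$ be one of them, and let $E'$ be a pair of remaining free points. Then $\Delta(h,E')$ lies in a disk $\Delta(\gamma,E\cup E')$, and $G(h,E')$ commutes with $e_\alpha$. Hence $(\mathrm{II}_\gamma)$ for $u$ gives $(\mathrm I_h)$ for $u'$. It also gives $(\mathrm{III}_\alpha)$, because the arcs in that condition have their ends in $E\cup E'$.

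For any other hole $h$, the disks $\Delta(h,E')$ can be chosen disjoint from $\Delta(\gamma,E)$. So the conditions at $h$ pass from $u$ to $u'$.
\end{proof}

\subsection{Construction of the eigenvector}
\begin{lmm}\label{lmm:deep}
Suppose $(\mathrm I_h)$. Then for every $E\subset A$, all twists about arcs in $\Delta(h,E)\setminus h$ with ends in $E$ act trivially on $k[G(h,E)]u$. Consequently $G(h,E)$ acts on this space through the winding numbers of the points of $E$ around $h$.
\end{lmm}
\begin{proof}
We use induction on $|E|$ and may assume $|E|\ge3$. For $b\in E$, write $G(h,E)=G'F$, where $G'=G(h,E\setminus\{b\})$ and $F$ is the group of pushes of $b$. The group $F$ is generated by a push $g$ around $h$ and twists about arcs from $b$ to the other points of $E$ inside the cap. By $(\mathrm I_h)$, these twists act trivially on $k[g]u$.

Hence $k[F]u=k[g]u=k[g^+]u$, where $g^+$ is the push of $b$ around $\Delta(h,E\setminus\{b\})$. Since $g^+$ centralizes $G'$, we obtain
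\[
k[G(h,E)]u=k[g^+]\,k[G']u.
\]
By induction, the twists in $G'$ with ends in $E\setminus\{b\}$ act trivially on this space. So do their conjugates in $G(h,E)$. As $b$ was arbitrary, this covers all pairs of points of $E$. The quotient of $G(h,E)$ by all these twists is $\mathbb Z^E$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp:exist}]
Start from Lemma \ref{lmm:open}. We grow disjoint disks $\Delta(h,E_h)$, beginning with $E_h=\emptyset$. Suppose that the current vector is not an eigenvector of the push $g$ of some unused $b\in A$ around some $\Delta(h,E_h)$, taken inside a disk $\Delta(h,E_h\cup\{b\})$ disjoint from the other disks. We add $b$ to $E_h$, and apply Lemma \ref{lmm:half} to $g$ and the groups supported outside the old and the new union of disks.

After at most $\ell$ steps we reach a nonzero vector
\[
u^*=\Big(\prod_hx_h\Big)u,\qquad x_h\in k[G(h,E_h)],
\]
which is an eigenvector of all such pushes of points of $A^*:=A\setminus\bigcup_hE_h$.

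Let $a\in A^*$. The vector $u^*$ is fixed by the pushes of $a$ inside what remains of $\Omega$. By Lemma \ref{lmm:deep}, it is also fixed by the twists about arcs from $a$ to $E_h$ in $\Delta(h,E_h\cup\{a\})\setminus h$. Together with the pushes around the disks $\Delta(h,E_h)$, these generate all pushes of $a$ which avoid the arc holes. This proves (L1).

Let $h$ be an arc hole and $a,b\in A^*$. Inside $\Delta(h,E_h\cup\{a,b\})$, choose a disk $\Delta(h,\{a,b\})$. By Lemma \ref{lmm:deep} we have $x_hu=x'u$, where $x'$ is a linear combination of motions of $E_h$ avoiding this disk. Both $x'$ and the $x_{h'}$ with $h'\neq h$ commute with $P(\Delta(h,\{a,b\}))$. So $(\mathrm{III}_h)$ for $u$ gives (L2) for $u^*$.

Finally, $|A^*|\ge n-66\ell-60-2\ell-\ell$.
\end{proof}

\section{Transfer of arcs}\label{sec:tr}
We now move the arcs of a localized vector, and remove those which are not needed.

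\subsection{Transfer relations}
Let $u$ be localized. Fix $j$, let $c,c'$ be the ends of $\gamma=\gamma_j$ in either order, and write $\lambda_a=\lambda_{ja}$. If $\beta$ is an admissible arc from $b\in A$ to $c'$, we call $e_\beta u$ the \emph{transfer} of $\gamma$ to $b$.

\begin{lmm}\label{lmm:tr}
Let $\bar\beta$ be the arc from $b$ to $c$ such that $(\gamma,\bar\beta,\beta)$ are the sides, in positive order, of a thin triangle.
\begin{enumerate}
\item If an admissible arc $\alpha$ from $a\in A\setminus\{b\}$ to $c'$ meets this triangle only in $c'$, then $e_\alpha e_\beta u=(\lambda_b-1)e_\alpha u$.
\item If $e_\beta u\neq0$, then it is localized, with $\gamma$ replaced by $\beta$, with free set $A\setminus\{b\}$, and with the same charges.
\item Let $\alpha$ be an admissible arc from $a$ to $c'$, and let $\delta$ join $a$ to $b$. If $\alpha,\beta,\delta$ bound a triangle meeting the $\gamma_i$ only in $c'$, then $e_\delta e_\alpha u$ is a nonzero scalar times $e_\delta e_\beta u$.
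\end{enumerate}
\end{lmm}
\begin{proof}
1. The lantern relation gives $T_{\bar\beta}T_\beta u=\lambda_bu$, so $T_\beta u=\lambda_bT_{\bar\beta}^{-1}u$. By (L2) we have $e_\alpha T_{\bar\beta}^{-1}u=e_\alpha u$. Hence $e_\alpha T_\beta u=\lambda_be_\alpha u$.

2. Let $a\in A\setminus\{b\}$. The pushes of $a$ which avoid $\beta$ and the $\gamma_i$ commute with $T_\beta$, so they act on $e_\beta u$ as they do on $u$. A push around $c$ which avoids $\beta$ fixes $e_\beta u$ by (L2). This proves (L1) and the assertion on charges.

Condition (L2) for the arcs other than $\beta$ follows by commutation. For $\beta$, take $\alpha$ as in 1, and an admissible arc $\eta$ from another free point to $b$ which avoids $\alpha$ and $\gamma$. Then $e_\eta e_\alpha e_\beta u=(\lambda_b-1)e_\alpha e_\eta u=0$ by (L1).

3. Exchanging $a$ and $b$ if necessary, assume that $(\delta,\alpha,\beta)$ is in positive order. Then this triangle and the thin triangle of 1 lie on opposite sides of $\beta$, so 1 applies. Since $T_\alpha T_\beta$ commutes with $T_\delta$ and $e_\delta u=0$, we get
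\[
0=e_\delta(e_\alpha e_\beta+e_\alpha+e_\beta)u=\lambda_be_\delta e_\alpha u+e_\delta e_\beta u.\qedhere
\]
\end{proof}

Suppose that the transfers of $\gamma$ from the end $c'$ to all free points vanish. Then $u$ is an eigenvector for the pushes around each of $c'$ and $\gamma$, so it remains localized when $\gamma$ is omitted. In this case we say that $\gamma$ can be \emph{erased}. The first part of the lemma has the following consequence.

\begin{crl}\label{crl:erase}
If $\lambda_b\neq1$ and $e_\beta u=0$, then $\gamma$ can be erased from $u$. If $\lambda_b=1$ and $e_\beta u\neq0$, then $\beta$ can be erased from $e_\beta u$. In particular, if $\Sigma_j=\emptyset$, we can lower $r$ by one at the cost of at most one free point.
\end{crl}

Let $\Delta$ be a disk disjoint from the $\gamma_i$, whose marked points form a set $B\subset\Sigma_j$ with $|B|\ge3$. Join $c'$ to $\partial\Delta$ by a channel avoiding the $\gamma_i$. A \emph{chain} is an embedded path of arcs $\alpha_1,\dots,\alpha_s$, where $\alpha_1$ runs from $c'$ through the channel to a point of $B$, and the other arcs lie in $\Delta$.

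\begin{lmm}\label{lmm:chain}
The module $k[P(\Delta)]e_{\alpha_s}\cdots e_{\alpha_1}u$ is the same for all chains with $s\ge2$.
\end{lmm}
\begin{proof}
Since $P(\Delta)$ fixes $u$, the module depends only on the sequence of vertices in $B$. We denote it by $W(b_1,\dots,b_s)$. Lemma \ref{lmm:tr}(3) gives $W(a,b)=W(b,a)$.

Let $s\ge3$. Let $\beta$ join $c'$ to $b_2$ so that $(\beta,\alpha_1,\alpha_2)$ is a thin positive triangle. Then $e_{\alpha_2}e_{\alpha_1}u$ is a nonzero scalar times $e_{\alpha_2}e_\beta u$. Lemma \ref{lmm:tr}(1), applied to $e_\beta u$, gives
\[
e_{\alpha_3}e_{\alpha_2}e_\beta u=(\lambda_{b_1}-1)e_{\alpha_3}e_\beta u.
\]
Hence $W(b_1,\dots,b_s)=W(b_2,\dots,b_s)$.

For distinct $a,b,f\in B$ we thus have $W(b,f)=W(a,b,f)\subset W(a,b)$. Exchanging $a$ and $f$ gives the opposite inclusion, and the lemma follows.
\end{proof}

\subsection{Nondegenerate vectors}
\begin{dfn}\normalfont\label{dfn:nd}
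Let $B_j\subset\Sigma_j$, $j=1,\dots,r$, be disjoint sets with $|B_j|\ge4$. Choose disks $\Delta_j$ with marked points $B_j$ and channels as above, disjoint for different $j$. Choose chains $(\alpha_j,\delta_j)$ of length two. We say that $u$ is \emph{nondegenerate} for $(B_j)$ if
\[
w:=\prod_{j=1}^re_{\delta_j}e_{\alpha_j}\,u\neq0.
\]
\end{dfn}

\begin{prp}\label{prp:nd}
After twisting $V$, there is a nondegenerate localized vector with $|A|-r\ge n-76\ell-60$.
\end{prp}
\begin{proof}
Choose a localized vector which maximizes $|A|-7r$. By Proposition \ref{prp:exist}, the maximum is at least $n-76\ell-60$.

For every set $I$ of indices we have $|\bigcup_{j\in I}\Sigma_j|\ge6|I|$. Otherwise we remove these points from $A$, and then remove the arcs indexed by $I$ using Corollary \ref{crl:erase}. This costs fewer than $7|I|$ points, contradicting maximality. By Hall's marriage theorem there are disjoint six-element sets $B_j\subset\Sigma_j$. Choose disjoint disks $\Delta_j$ and channels for them.

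We treat the indices $j$ in turn, using a chain $\alpha_1,\dots,\alpha_4$ in $\Delta_j$.
\begin{itemize}
\item If $e_{\alpha_1}u=0$, we erase $\gamma_j$.
\item If $e_{\alpha_1}u\neq0=e_{\alpha_2}e_{\alpha_1}u$, we replace $u$ by $e_{\alpha_1}u$ and erase $\alpha_1$.
\item Otherwise we replace $u$ by $e_{\alpha_2}e_{\alpha_1}u$, and $\gamma_j$ by $\alpha_2$.
\end{itemize}
In the last case, Lemma \ref{lmm:chain} shows that the new vector satisfies $u\in k[P(\Delta_j)]e_{\alpha_4}e_{\alpha_3}u$. This relation persists through the later steps, whose operators have disjoint support.

So the final vector is nondegenerate for the four remaining points of each $B_j$ whose arc was not erased. Each index has cost at most two free points, which gives the bound.
\end{proof}

\section{Localized vectors and twisted homology}\label{sec:hom}
This section reconstructs $V$ from a nondegenerate vector.

\begin{thm}\label{thm:rec}
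Let $u$ be localized on $r\ge1$ arcs with free set $A$, and nondegenerate for $(B_j)$. Let $Y=\{y_1,\dots,y_r\}$ be a set of new marked points. Then there is an irreducible $k[P_{Q\cup Y}]$-module $L$ such that the following holds.
\begin{enumerate}
\item Every $a\in A$ is inessential for $L$, and twists about arcs from $a$ to $y_j$ act by $\lambda_{ja}$.
\item $V$ is a subquotient of $H_r(N_Y;L)$.
\item $\dim L\cdot\prod_j(|B_j|-2)\le d$.
\end{enumerate}
\end{thm}

We keep the notation of Definition \ref{dfn:nd}. Thus $\alpha_j$ joins an end $c_j'$ of $\gamma_j$ to a point $a_j$, and $\delta_j$ joins $a_j$ to a point $b_j$. Let $c_j$ be the other end of $\gamma_j$. Put $Z=Q\setminus A$ and $G=P_{Q\cup Y}$. We regard $V$ as a $G$-module by forgetting $Y$.

\subsection{A cohomology class}
Place $y_j$ in the interior of $\gamma_j$. It divides $\gamma_j$ into $\gamma_j^-$, ending at $c_j$, and $\gamma_j^+$, ending at $c_j'$.

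We define a character $K$ of $G$. On a pair $\{a,y_j\}$ with $a\in A$, its value is $\lambda_{ja}$. On a pair $\{a,z\}$ with $a\in A$ and $z\in Q$ on none of the arcs, its value is the eigenvalue on $u$ of the push of $a$ around $z$. On all other pairs its value is $1$.

Let $\mathcal U$ be the space of configurations of $A$ in the interior of $\D\setminus(Z\cup Y)$. Let $\mathcal F$ be the local system on $\mathcal U$ given by $\Hom(K,V)$. By (L1), $u$ extends to a flat section of $\mathcal F$ over the open set where no point lies on an arc $\gamma_j$.

Let $\Gamma_j\subset\mathcal U$ be the closed set of configurations with a point on $\gamma_j^+$, and put $\Gamma=\bigcap_j\Gamma_j$. For $x\in\Gamma$, let $I_j\neq\emptyset$ be the set of points of $x$ on $\gamma_j^+$. Put $I=\bigcup_jI_j$, and let $I^-$ be the set of points of $x$ on $\bigcup_j\gamma_j^-$.

In a small box around $x$, each point of $I\cup I^-$ has a real coordinate whose sign records its side of the arc. The set $\Gamma_j$ is the union of the coordinate hyperplanes indexed by $I_j$. By the K\"unneth formula, the local cohomology sheaves $\mathcal H^i_\Gamma(\mathcal F)$ vanish for $i\neq r$. The iterated Mayer-Vietoris coboundary gives
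\begin{equation}\label{eq:stalk}
\mathcal H^r_\Gamma(\mathcal F)_x=\mathrm{Map}(\{\pm\}^I,\mathcal F_x)\Big/\sum_j\{\text{maps independent of the signs in }I_j\}.
\end{equation}
In particular $H^r_\Gamma(\mathcal U;\mathcal F)=H^0(\mathcal U;\mathcal H^r_\Gamma(\mathcal F))$.

On the chambers of the box, the section $u$ defines an $\mathcal F_x$-valued map $f(s,s^-)$ of $s\in\{\pm\}^I$ and $s^-\in\{\pm\}^{I^-}$.

\begin{lmm}
The class of $f(\cdot,s^-)$ in \eqref{eq:stalk} does not depend on $s^-$.
\end{lmm}
\begin{proof}
Let $\partial_a$ denote the difference with respect to the sign of $a$. Let $b\in I^-$ lie on $\gamma_j^-$, and let $a\in I_j$. To change the side of $a$ without crossing $\gamma_j$, we take it around $c_j'$. Likewise we take $b$ around $c_j$.

Therefore $\partial_a\partial_bf$ is obtained by applying $\pm(T_\alpha^{\pm1}-1)(T_\beta^{\pm1}-1)$ to a value of the section. Here $\alpha$ and $\beta$ are disjoint admissible arcs running along $\gamma_j$ to its two ends, and $K$ is trivial on both twists. By (L2), $\partial_a\partial_bf=0$. So $\partial_bf$ is independent of the signs in $I_j$.
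\end{proof}

These local classes are all represented by the same section $u$, so they glue to an element of $H^r_\Gamma(\mathcal U;\mathcal F)$. We denote its image in ordinary cohomology by
\[
\Theta\in H^r(\mathcal U;\mathcal F)=H^r(N_A;\Hom(K,V)).
\]

We may transport all data by a motion of $A$ avoiding the arcs. So we may assume that $a_j$, $b_j$ and $\delta_j$ lie in a small disk $D_j$ around $y_j$, on one side of $\gamma_j$, and that $\alpha_j$ runs parallel to $\gamma_j^+$. We choose the side for which the jump of the section across $\gamma_j^+$ is given by $\pm(T_{\alpha_j}-1)$.

Let $N'\subset N_Y$ be the product of the free groups which push $y_j$ around $a_j$ and $b_j$ inside $D_j$. We have $N'\subset G':=\prod_jP(D_j)\subset N_A$.

\begin{lmm}\label{lmm:nonzero}
The restriction of $\Theta$ to $N'$ is nonzero.
\end{lmm}
\begin{proof}
First restrict $\Theta$ to $R=\prod_j(D_j\setminus\{y_j,b_j\})\subset\mathcal U$, where only the points $a_j$ move. Each factor retracts to a wedge of two circles. The circle around $y_j$ crosses $\gamma_j^+$ once and has a scalar monodromy $\mu_j$. The circle around $b_j$ misses $\gamma_j$ and has monodromy $T_{\delta_j}$.

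A top-dimensional cellular cochain on the product of these wedges is a family $(v_\epsilon)$ of vectors, indexed by $\epsilon\in\{y,b\}^r$. The map
\[
(v_\epsilon)\longmapsto\sum_\epsilon\ \prod_{\epsilon_j=y}e_{\delta_j}\prod_{\epsilon_j=b}(1-\mu_j)\ v_\epsilon
\]
vanishes on coboundaries. Only the torus $\epsilon=(y,\dots,y)$ meets $\Gamma$, and it does so transversally in one point. So $\Theta|_R$ is represented by a cochain supported on this torus. Its value there is a nonzero multiple of the iterated jump $\prod_je_{\alpha_j}u$. The map above sends it to a nonzero multiple of $w$. Hence $\Theta|_R\neq0$, and so $\Theta|_{G'}\neq0$.

Since $\lambda_{ja_j}\neq1$, the K\"unneth formula gives $H_i(N';K)=0$ for $i<r$. As $N'$ acts trivially on $V$, we get $H^i(N';\Hom(K,V))=0$ for $i<r$. The subgroup $N'$ is normal in $G'$. By the Hochschild-Serre spectral sequence, restriction from $G'$ to $N'$ is injective in degree $r$.
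\end{proof}

\begin{prp}\label{prp:surj}
There are a $k[P_{Z\cup Y}]$-module $M$, possibly of infinite dimension, and a surjective $P_Q$-homomorphism $\varphi\colon H_r(N_Y;M\otimes K)\to V$.
\end{prp}
\begin{proof}
Let $J^\bullet$ be an injective resolution of the $G$-module $\Hom(K,V)$. It is also an injective resolution over $N_A$. Let $M$ be the space of $N_A$-invariant cocycles in $J^r$. This is a module for $G/N_A=P_{Z\cup Y}$, and some $m\in M$ represents $\Theta$.

The inclusion $M\subset J^r$ defines a class
\[
\xi\in\mathrm{Ext}^r_G(M,\Hom(K,V))=H^r(G;\Hom(M\otimes K,V)).
\]
Restricting $\xi$ to $N_A$ and evaluating at $m$ gives $\Theta$. By Lemma \ref{lmm:nonzero} we have $\xi|_{N'}\neq0$, and so $\xi|_{N_Y}\neq0$. Since $N_Y$ acts trivially on $V$, this restriction lies in
\[
H^r(N_Y;\Hom(M\otimes K,V))^{P_Q}=\Hom_{P_Q}(H_r(N_Y;M\otimes K),V).
\]
It is surjective because $V$ is irreducible.
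\end{proof}

\subsection{Reduction of the coefficients}
Let $H\subset P_Q$ be the subgroup supported outside the disks $\Delta_j$ of Definition \ref{dfn:nd}, and put $\bd=(\delta_1,\dots,\delta_r)$. Place the points of $Y$ in these disks, one in each, in any order. Forgetting $A$ then gives a homomorphism $H\to P_{Z\cup Y}$. It is surjective, because the $\Delta_j$ contain no point of $Z$. By a \emph{twisted copy} of a $P_{Z\cup Y}$-module we mean its pull-back by such a surjection, tensored with a character of $H$. Its $H$-submodules are the submodules of the original module.

\begin{lmm}\label{lmm:top}
For every $k[P_{Z\cup Y}]$-module $M$, the space $e_{\bd}H_r(N_Y;M\otimes K)$ lies in the image of an $H$-homomorphism
\[
\iota_M\colon\bigoplus_{i=1}^tM_i\longrightarrow H_r(N_Y;M\otimes K).
\]
Here the $M_i$ are finitely many twisted copies of $M$, and the construction is natural in $M$.
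\end{lmm}
\begin{proof}
Put $\mathcal C=\Conf_Y(\D\setminus Q)$. Choose open disks $D_j'\subset\Delta_j$ around $\delta_j$, containing only the marked points $a_j,b_j$. Represent $T_{\delta_j}$ by a homeomorphism $\tau_j$ supported in a smaller closed disk. Let $\mathcal C_j\subset\mathcal C$ be the open set where no point lies in this closed disk.

The maps $\tau_j$ lift to commuting automorphisms of the local system $M\otimes K$ on $\mathcal C$, which induce the action of the $T_{\delta_j}$ on homology. The lift of $\tau_j$ is the identity over $\mathcal C_j$, because twists about arcs with both ends in $A$ act trivially on $M\otimes K$.

The sets $\mathcal C_j$ cover $\mathcal C$ together with
\[
\mathcal C'=\coprod_{\pi\in\mathfrak S_r}\prod_j(D'_{\pi(j)}\setminus Q).
\]
Represent a homology class by a cycle subordinate to this cover. The operator $\prod_j(\tau_j-1)$ kills the simplices lying in some $\mathcal C_j$, and preserves chains in $\mathcal C'$. So its value is a cycle in $\mathcal C'$.

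On each component of $\mathcal C'$ the local system $M$ is constant, and $H$ fixes this component pointwise. Hence $H_r(\mathcal C';M\otimes K)$ is a finite sum of twisted copies of $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rec}]
Take $M$ and $\varphi$ from Proposition \ref{prp:surj}. The kernel of each map $\varphi\circ\iota_M|_{M_i}\colon M\to V$ is a submodule of finite codimension. Let $M^0$ be the intersection of these kernels.

By Lemma \ref{lmm:top}, $e_{\bd}$ kills the submodule $\varphi(H_r(N_Y;M^0\otimes K))$ of $V$. Since $0\neq w\in e_{\bd}V$, this submodule is zero. By left exactness, $V$ is then a subquotient of $H_r(N_Y;(M/M^0)\otimes K)$. Using left exactness again, it is a subquotient of $H_r(N_Y;L)$, where $L=L^0\otimes K$ for some composition factor $L^0$ of $M/M^0$. This proves 1 and 2.

The $H$-module $e_{\bd}V$ is a subquotient of $e_{\bd}H_r(N_Y;L)$. By Lemma \ref{lmm:top}, all its composition factors have dimension $\dim L$. Hence $\dim k[H]w\ge\dim L$.

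Choose $f_j\in B_j\setminus\{a_j\}$. For each $b\in B_j\setminus\{a_j,f_j\}$, choose arcs $\delta_{jb}$ from $a_j$ to $b$ and $\eta_{jb}$ from $b$ to $f_j$ in $\Delta_j$. We do this so that $(\alpha_j,\delta_{jb},\eta_{jb})$ is a chain and $\eta_{jb}$ misses $\delta_{jb'}$ for $b'\neq b$. For a tuple $\mathbf b=(b^1,\dots,b^r)$ of such points, put
\[
w_{\mathbf b}=\prod_je_{\delta_{jb^j}}e_{\alpha_j}u,\qquad E_{\mathbf b}=\prod_je_{\eta_{jb^j}}.
\]
By (L1), $E_{\mathbf b}w_{\mathbf b'}=0$ for $\mathbf b'\neq\mathbf b$. By Lemma \ref{lmm:chain}, there is $z_{\mathbf b}\in k[\prod_jP(\Delta_j)]$ with $z_{\mathbf b}E_{\mathbf b}w_{\mathbf b}=w$.

The operators $z_{\mathbf b}E_{\mathbf b}$ commute with $H$. So the image of the map $(z_{\mathbf b}E_{\mathbf b})_{\mathbf b}\colon V\to\bigoplus_{\mathbf b}V$ contains $\bigoplus_{\mathbf b}k[H]w$. This proves 3.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:hom}}
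If $V$ has at most $140\log_2d$ essential strands, take $r=0$ and $L=V$ in both theorems. Otherwise $d\ge2$ and $n>140\ell$. Proposition \ref{prp:nd} gives a nondegenerate vector with
\[
n+r-|A|\le76\ell+60\le136\ell.
\]
If $r=0$, every point of $A$ is inessential by Lemma \ref{lmm:ess}, contrary to our assumption. So $r\ge1$.

Theorem \ref{thm:rec} now gives an irreducible module $L$ with at most $136\ell$ essential strands and $2^r\dim L\le d$. This proves Theorem \ref{thm:hom}, after undoing the twist. By \eqref{eq:sub}, $V$ is a subquotient of $\LM^r(L)$. Since $\dim L<d$ and $\LM$ is exact, Theorem \ref{thm:main} follows by induction on $d$.\qed

\section{Katz algorithm for pure braid groups}
In this section we prove Theorem \ref{thm:katz}. Let all strands of $V$ be essential. By taking $C$ large, we may assume that $n$ is large and $d\le n^2$, so that $\ell\le2\log_2n$.

\subsection{An extremal vector}
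Put $c=10\lceil\ell\rceil+10$. Among the localized vectors with $r\le\ell$, choose one which maximizes $|A|-cr$. By Proposition \ref{prp:exist},
\[
|A|\ge n-O((\log n)^2).
\]
By maximality, we cannot lower $r$ at the cost of fewer than $c$ free points. Corollary \ref{crl:erase} therefore gives the following.
\begin{itemize}
\item[(a)] We have $|\Sigma_j|\ge c-1$ for every $j$.
\item[(b)] If $\lambda_{ja}=1$, then the transfers of $\gamma_j$ to $a$ vanish.
\item[(c)] Consider a sequence of fewer than $c$ transfers, in which the $j$-th arc is only transferred to points of $\Sigma_j$. Its result is nonzero.
\end{itemize}
If $a\in A$ lies in no $\Sigma_j$, then (b) shows that $u$ is an eigenvector of $F_a$. This contradicts Lemma \ref{lmm:ess}. Hence $A=\bigcup_j\Sigma_j$, and $r\ge1$.

\begin{lmm}\label{lmm:one}
Suppose that Theorem \ref{thm:rec} applies with $r=1$, and let $L$ be the resulting module. Then $\chi\otimes V\cong\KLM_\lambda(W)$ for a character $\chi$, some $\lambda\neq1$, and an irreducible module $W$ of dimension $\dim L$. Moreover $\KLM_{\lambda^{-1}}(\chi\otimes V)\cong W$.
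\end{lmm}
\begin{proof}
Take $a\in B_1$. Since $a$ is inessential for $L$, there is a character $\chi$ of $P_Q$ with $\chi\otimes L=K_\lambda\otimes W$ as in (K1). Here $\lambda\neq1$ and $W$ is irreducible. The other points of $B_1$ give at least three generators $x_i$ which act on $W$ by scalars different from $1$. So $W$ lies in the category of (K2).

By Lemma \ref{lmm:ess}, $V|_{F_a}$ has no one-dimensional composition factor. So $\chi\otimes V$ also lies in this category, and by (K1) it is a subquotient of $\KLM_\lambda(W)$. By (K2), $\KLM_{\lambda^{-1}}(\chi\otimes V)$ is a nonzero subquotient of $W$. Hence it is isomorphic to $W$.
\end{proof}

\subsection{The quadratic range}
Suppose first that some $\Sigma_j$ contains four points which lie in no other $\Sigma_i$. We take these four points as the free set. By (b) all other arcs can be erased, and by (c) the vector is nondegenerate. Theorem \ref{thm:rec} gives $\dim L\le d/2$, and Lemma \ref{lmm:one} gives the conclusion of part 1.

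In the remaining case, all but at most $3r$ points of $A$ lie in at least two of the $\Sigma_j$. Using (a), choose distinct points $p_j,q_j,f_j\in\Sigma_j$ for all $j$. Let $A'$ be the set of the other points which lie in at least two of the $\Sigma_j$. Then $|A'|\ge|A|-6r$. Draw $A'$ on a diameter of $\D$, with the points $p_j,q_j$ below it and the points $f_j$ above it.

For each pair $\{a,b\}\subset A'$, choose $i\neq j$ with $a\in\Sigma_i$ and $b\in\Sigma_j$. By (c), $2r$ transfers give a vector $u_{ab}$ localized on arcs joining $p_i$ to $a$, $p_j$ to $b$, and $p_s$ to $q_s$ for $s\neq i,j$. After applying an element of $P_Q$, we may assume that these arcs lie in the lower half-disk. Choose disjoint arcs $\alpha$ from $a$ to $f_i$ and $\beta$ from $b$ to $f_j$ in the upper half-disk.

By (c), $e_\alpha e_\beta u_{ab}\neq0$. For any other pair $\{a',b'\}$, one of $\alpha,\beta$ joins two free points of $u_{a'b'}$ and avoids its arcs. So $e_\alpha e_\beta u_{a'b'}=0$ by (L1). The vectors $u_{ab}$ are therefore linearly independent, and
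\[
d\ge\binom{|A'|}{2}\ge\tfrac12n^2-O(n(\log n)^2).
\]
For large $C$ this contradicts the hypothesis of part 1.

\subsection{The linear range}
By (a), we can partition $A$ into sets $B_j\subset\Sigma_j$ with $|B_j|\ge4$. By (c) the vector is nondegenerate for them, so $\dim L\cdot\prod_j(|B_j|-2)\le d$. If $r\ge2$ or $\dim L\ge2$, this implies
\[
d\ge2(|A|-2r-2)\ge2n-O((\log n)^2).
\]
Under the hypothesis of part 2, we thus have $r=1$ and $\dim L=1$. By Lemma \ref{lmm:one}, $\chi\otimes V\cong\KLM_\lambda(W)$ for a character $W$.

Suppose that $W(x_i)=1$, and let $b$ be the corresponding strand. Filling in the puncture $b$ maps $H_1(F_y;L)$ to a module for which $b$ is inessential, with a kernel of dimension at most one. Then $b$ is inessential for $V$, a contradiction. So $W(x_i)\neq1$ for all $i$, and the formula in (K1) gives $d\in\{n-2,n-1\}$. This proves part 2.

\subsection{Sharpness}
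Let $k=\mathbb C$ and $n\ge5$. Let $\mathrm{Bur}$ be the reduced Burau representation at a generic parameter, and put $V=\bigwedge^2\mathrm{Bur}$, of dimension $\binom{n-1}2$. It is irreducible for $B_n$, since it specializes to the exterior square of the standard representation of $\mathfrak S_n$. It is irreducible for $P_n$ as well, because each $\sigma_i$ acts as a polynomial in $\sigma_i^2$. All strands are essential.

Each of the elements $x_1,\dots,x_{n-1}$ and $x_1\cdots x_{n-1}$ has two eigenvalues on $V$, with multiplicities $\binom{n-2}2$ and $n-2$. By (K1), every middle convolution with $\lambda\neq1$ of every twist of $V$ has dimension at least
\[
n(n-2)-\binom{n-1}2>\binom{n-1}2.
\]
For $\lambda=1$ the dimension is unchanged. So the leading term in part 1 is sharp.

For part 2, take a generic reduced Gassner representation, and tensor it with an irreducible two-dimensional representation pulled back from $P_3$. The product is irreducible of dimension $2(n-1)$, and all its strands are essential. This completes the proof of Theorem \ref{thm:katz}.\qed

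\section{Integral representations of local systems}
We end with the meaning of Theorem \ref{thm:hom} for complex local systems. A rank one local system on $\Conf_{n+r}(\mathbb C)$, with coordinates $z_1,\dots,z_n,y_1,\dots,y_r$, is that of a multivalued function
\[
\Phi=\prod_{i<j}(z_i-z_j)^{\mu_{ij}}\prod_{i,j}(y_j-z_i)^{\nu_{ij}}\prod_{i<j}(y_i-y_j)^{\kappa_{ij}}.
\]

\begin{crl}\label{crl:int}
Every irreducible local system of rank $d$ on $\Conf_n(\mathbb C)$ is a subquotient of a local system of Euler type
\[
z\longmapsto H_r\big(\Conf_r(\mathbb C\setminus\{z_1,\dots,z_n\});\ \Phi\otimes\mathcal L\big).
\]
Here $r\le\log_2d$, and $\mathcal L$ is a local system of rank at most $d/2^r$ which depends on at most $140\log_2d$ of the variables.
\end{crl}

Thus, for the monodromy of any KZ-type equation of rank $d$ with irreducible monodromy, all but $O(\log d)$ variables enter the integrand only through powers of linear forms.

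The last section of \cite{HN} uses $\KLM_\lambda$ to find special non-rigid local systems with integral representations. Our theorem gives such a representation for every finite braid group orbit. For the rank two theory of these orbits, see \cite{LLL}.

\begin{crl}
Let $\rho$ be an irreducible complex representation of $F_{n-1}$ of dimension $d$, whose conjugacy class has a $P_{n-1}$-orbit of finite size $N$. Then $\rho$ is a composition factor of the restriction to $F_{n-1}\subset P_n$ of a local system as in Corollary \ref{crl:int}, with $d$ replaced by $Nd^2$ in the bounds.
\end{crl}
\begin{proof}
Let $S\subset P_{n-1}$ be the stabilizer of the class. For $g\in S$, choose $B_g$ with $B_g\rho(x)B_g^{-1}=\rho(gxg^{-1})$ for all $x\in F_{n-1}$. By Schur's lemma, $(x,g)\mapsto\rho(x)B_g\otimes{}^tB_g^{-1}$ is a linear representation of $F_{n-1}\rtimes S$. Its restriction to $F_{n-1}$ is $\rho^{\oplus d}$.

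Induce it to $P_n$ and take a composition factor. This has dimension at most $Nd^2$. Its restriction to $F_{n-1}$ is a sum of conjugates of $\rho$ and is stable under $P_{n-1}$, so it contains $\rho$. Now apply Corollary \ref{crl:int}.
\end{proof}

\end{document}
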